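\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\Si}{\mathbf S}
\newcommand{\Hi}{\mathbf H}
\newcommand{\F}{\mathbf F}
\newcommand{\sP}{\mathsf P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\tC}{\widetilde C}
\newcommand{\bx}{\mathbf x}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}

\title{Exact Domains of Convergence for Addition Theorems\\ and Gegenbauer Expansions of Helmholtz Operators\\ in Rank-One Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

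\begin{document}
\maketitle

\begin{abstract}
We prove a double summation addition theorem for an arbitrary solution of the Jacobi differential equation with complex parameters, and we determine its exact domain of convergence in all four complex variables. The domain is described by a single elementary function. For Ferrers and associated Legendre functions we obtain a necessary and sufficient condition for convergence at every point, boundary points included. This gives the optimal form of the addition theorems and Gegenbauer expansions of Cohl, Dang and Dunster. On every rank-one symmetric space of dimension $d\ge2$, we show that the expansion of a fundamental solution of the Helmholtz operator in geodesic polar coordinates converges at a pair of distinct points if and only if their radii differ, or $d=2$, or $d=3$ and their directions are not opposite. We also evaluate the azimuthal Fourier coefficients on hyperspheres and hyperboloids of every dimension in terms of Appell's function $F_4$.

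\medskip
\noindent\emph{Key words:} addition theorems; Jacobi functions; Ferrers functions; Gegenbauer series; fundamental solution; Helmholtz equation; rank-one symmetric spaces.

\noindent\emph{Mathematics Subject Classification:} 33C05; 33C45; 33C65; 35A08; 35J05; 43A85.
\end{abstract}

\section{Introduction}

In this paper we determine exactly where the addition theorems for Ferrers, associated Legendre and Jacobi functions converge, and we apply the answer to fundamental solutions of Helmholtz operators $-\Delta+\lambda$. Cohl, Dang and Dunster \cite[Theorem~5.1]{CDD} expanded these fundamental solutions in Gegenbauer polynomials on the hyperboloid $\Hi_R^d$ and the hypersphere $\Si_R^d$. They require distinct radii and, on the hypersphere, polar angles with
\begin{gather}\label{tantan}
\tan\tfrac12\theta\,\tan\tfrac12\theta'<1.
\end{gather}
Their addition theorems assume a real separation angle and an order $\mu$ with $\Re\mu>-\frac12$. Double summation addition theorems for Jacobi functions of both kinds were later given by Cohl, Costas-Santos, Durand, Montoya and \'Olafsson \cite{CCDMO}, who applied them to the Laplace operator on rank-one symmetric spaces. As far as we know, the complex domain of convergence of these double series has not been determined before. Our main result, Theorem~\ref{main}, determines it for every solution of the Jacobi equation.

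The material is arranged as follows. Section~\ref{special} contains uniform asymptotics for Jacobi functions with two large parameters, the statement of the main theorem, and a complete convergence criterion for the single series of \cite{CDD} (Theorem~\ref{single}). Section~\ref{geometry} recalls the geometry of rank-one symmetric spaces and their fundamental solutions. In Section~\ref{expansions} we find all pairs of points at which the polar expansions converge (Theorem~\ref{green}). There we also compute the azimuthal Fourier coefficients (Theorem~\ref{azimuthal}), a problem which \cite{CDD} leaves open for $d\ge3$. Appendix~\ref{proofmain} contains the proof of the main theorem.

\section{Special functions, asymptotics, and addition theorems}\label{special}

Let $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. We fix parameters
\[
\alpha,\beta\in\C\setminus-\N,\qquad a,b\in\C,\qquad a+b=\alpha+\beta+1.
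\]
The excluded values of $\alpha$, $\beta$ are poles of the terms of our series. For integers $k\ge l\ge0$ we always write
\[
n=k+l,\qquad m=k-l,
\]
and in formulas involving $k$ and $l$ we put $\tau=m/n\in[0,1]$. We write $A\approx B$ if $n^{-C}\le|A/B|\le n^{C}$ for some constant $C$ and all large $n$, uniformly in $0\le l\le k$. For example, $\Gamma(a+k)\approx k!$.

\subsection{The Jacobi functions}

Let $\F(a,b;c;z)={}_2F_1(a,b;c;z)/\Gamma(c)$. We take the Jacobi equation in the form
\begin{gather}\label{jacobi}
X(1-X)f''+\big(\beta+1-(a+b+1)X\big)f'-abf=0.
\end{gather}
Define
\begin{gather*}
X=X(t):=\frac1{1-t^2},\\
\cD:=\C\setminus\big((-\infty,-1]\cup[1,\infty)\big),\qquad \cD_+:=\{t\in\cD\colon t\ne0,\ \Im t\ge0\}.
\end{gather*}
The hyperbolic case is $t=\tanh\frac12r$, $X=\cosh^2\frac12r$. The trigonometric case is $t=\ii\tan\frac12\theta$, $X=\cos^2\frac12\theta$. The map $X$ sends $\cD$ onto $\C\setminus(-\infty,0]$, and it sends the upper half-plane conformally onto $\C\setminus((-\infty,0]\cup[1,\infty))$. Multivalued functions of $X$ are taken on this doubly cut plane and are then continued, as functions of $t$, to a neighborhood of $\cD_+$.

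The radial functions are
\begin{gather*}
u_{k,l}(t):=t^nX^k\,\F(a+k,b+k;\alpha+n+1;1-X),\qquad t\in\cD,\\
v_{k,l}(t):=t^nX^k\,\F(a+k,b+k;\beta+m+1;X),\qquad t\in\cD_+.
\end{gather*}
Their hypergeometric factors satisfy the same differential equation. With $D:=t\frac{\dd}{\dd t}=2X(X-1)\frac{\dd}{\dd X}$, it follows that for $n\ge1$ both functions satisfy
\begin{gather}\label{ode}
D^2y+p\,Dy=\big(n^2\sigma^2+nq\big)y,
\end{gather}
where
\begin{gather*}
\sigma:=\sqrt{(1-\tau^2)X+\tau^2},\qquad p:=2\alpha X+2\beta(X-1),\\
q:=2\alpha X-2\beta\tau(X-1)-\frac{4ab}{n}X(X-1).
\end{gather*}
For $t\in\cD$ the number $\sigma^2$ lies on the segment from $1$ to $X$, so the principal root has $\Re\sigma>0$. Abel's formula and the behavior at $X=1$ give the Wronskian
\begin{gather}\label{wronskian}
u_{k,l}Dv_{k,l}-v_{k,l}Du_{k,l}=-2W,\qquad W:=\frac{(-1)^nX^{-\beta}(1-X)^{-\alpha}}{\Gamma(a+k)\Gamma(b+k)},\qquad DW=-pW.
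\end{gather}

For any solution $f$ of \eqref{jacobi}, define
\[
f_{k,l}(t):=(-t)^nX^{l-\beta}\frac{\dd^l}{\dd X^l}\Big(X^{\beta+k}f^{(k)}(X)\Big).
\]
The differentiation formulas \cite[(15.5.2), (15.5.4), (15.5.6)]{DLMF}, and termwise differentiation in the third case, give
\begin{alignat}{2}
f&=\F(a,b;\alpha+1;1-X)\colon&\quad f_{k,l}&=(a)_k(b)_k(a-\beta)_l(b-\beta)_l\,u_{k,l},\label{ex1}\\
f&=\F(a,b;\beta+1;X)\colon& f_{k,l}&=(-1)^n(a)_k(b)_k\,v_{k,l},\label{ex2}\\
f&=X^{-a}\F(a,a-\beta;a-b+1;1/X)\colon& f_{k,l}&=(a)_k(a-\beta)_l\,\widehat v_{k,l},\label{ex3}
\end{alignat}
where $\widehat v_{k,l}(t):=t^nX^{-a}\F(a+k,a-\beta+l;a-b+1;1/X)$. Up to normalization, \eqref{ex1} and \eqref{ex3} are the Jacobi functions of the first and second kind.

\begin{lem}\label{decomp}
For every solution $f$ of \eqref{jacobi} there are unique constants $c_+$, $c_-$ such that, for all large $k$ and all $0\le l\le k$,
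\begin{gather}\label{cpm}
f_{k,l}=\Gamma(a+k)\Gamma(b+k)\big[c_+(-1)^nv_{k,l}+c_-(a-\beta)_l(b-\beta)_l\,u_{k,l}\big].
\end{gather}
If $c_+=0$ then $f$ is analytic at $X=1$, and if $c_-=0$ then $f$ is analytic at $X=0$.
\end{lem}

\begin{proof}
Choose $k_0$ with $a+k_0,b+k_0\notin-\N_0$. By \eqref{wronskian}, the hypergeometric factors of $u_{k_0,0}$ and $v_{k_0,0}$ form a basis of solutions of the equation satisfied by $f^{(k_0)}$. This defines $c_\pm$ and proves the last statement. The same differentiation formulas then give \eqref{cpm} for all $k\ge k_0$.
\end{proof}

The angular functions are Koornwinder's polynomials
\[
\chi_{k,l}(w,x):=w^mP_l^{(\alpha-\beta-1,\beta+m)}\big(2w^2-1\big)\,\tC_m^\beta(x).
\]
Here $P_l^{(\cdot,\cdot)}$ is the Jacobi polynomial and $\tC^\beta_m=\frac{m+\beta}{\beta}C_m^\beta$ is a renormalized Gegenbauer polynomial. It is defined for all $\beta$ by
\begin{gather}\label{genfun}
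\sum_{m=0}^\infty\tC_m^\beta(x)z^m=\frac{1-z^2}{(1-2xz+z^2)^{\beta+1}}.
\end{gather}

\subsection{The rate function}

For $0\le\tau\le1$ and $w\in\C\setminus[-1,1]$, let $s_\tau=\sqrt{w^2-\tau^2}$ be the branch asymptotic to $w$ at infinity. With the convention $0\log0=0$, define
\begin{gather}
g_\tau(w):=\log|s_\tau+s_1|-\tau\log|s_\tau+\tau s_1|-\tfrac12(1-\tau)\log\big(1-\tau^2\big),\nonumber\\
h_\tau(w):=g_\tau(w)+\tau\log|w|.\label{hdef}
\end{gather}
Thus $h_1(w)=\log|w|$ and $h_0(w)=\log|w+\sqrt{w^2-1}|>0$. In particular $h_0(\cos\gamma)=|\Im\gamma|$.

\begin{lem}\label{rate}
The function $g_\tau(w)$ extends continuously to $[0,1]\times\C$, so that $h_\tau(w)$ is upper semicontinuous there. Moreover:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] On $\cD\setminus\{0\}$, the function $H_\tau(t):=-h_\tau(1/t)$ satisfies $\dd H_\tau=\Re(\sigma\,\dd t/t)$. Hence it increases strictly along rays from the origin.
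\item[$(ii)$] $h_\tau\le0$ on $[0,1]$ and $h_\tau>0$ on $(1,\infty)$, while $h_0=0$ on $[-1,1]$.
\item[$(iii)$] If $E_\tau:=\lim_{w\to\infty}(h_\tau(w)-\log|w|)$, then $\ee^{nE_\tau}\approx\binom nk$ and $\ee^{ng_\tau(0)}\approx\binom kl$.
\end{enumerate}
\end{lem}

\begin{proof}
At $w=1/t$ we have $s_\tau/s_1=\sigma$, which has positive real part. Therefore
\begin{gather*}
|s_\tau+\tau s_1|^2\ge|s_\tau|^2+\tau^2|s_1|^2\ge\max\big\{\tau^2|s_1|^2,(1-\tau^2)|w|^2\big\},\qquad
\tau\le\Big|\frac{s_\tau+\tau s_1}{s_\tau+s_1}\Big|\le1.
\end{gather*}
The boundary values of $s_\tau$ on the two sides of $[-1,1]$ are complex conjugates. So $g$ extends continuously except perhaps at $(\tau,w)=(0,0)$ and $(1,\pm1)$. At these points the inequalities show that $g\to0$.

Part $(i)$ follows from
\[
w\frac{\dd}{\dd w}\log(s_\tau+s_1)=\frac{w^2}{s_\tau s_1},\qquad
w\frac{\dd}{\dd w}\log(s_\tau+\tau s_1)=1+\frac{\tau}{s_\tau s_1}.
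\]
By $(i)$ and continuity, $h_\tau$ is nondecreasing on $[0,1]$ and strictly increasing on $[1,\infty)$. Since $h_\tau(1)=0$ and $h_0$ is explicit, $(ii)$ follows. Finally, with $\tau_\pm=\frac12(1\pm\tau)$,
\[
E_\tau=-\tau_+\log\tau_+-\tau_-\log\tau_-,\qquad g_\tau(0)=\tau_+\log\tau_+-\tau_-\log\tau_--\tau\log\tau.
\]
As $k=n\tau_+$ and $l=n\tau_-$, Stirling's formula gives $(iii)$.
\end{proof}

\subsection{Large order asymptotics of Jacobi functions}

The next estimates are of Liouville--Green type; see \cite{Olver} for the method and \cite{ChenIsmail} for Jacobi polynomials with varying parameters. We need two-sided bounds for complex parameters which are uniform up to both ends of $0\le\tau\le1$, so we give a direct proof.

\begin{thm}\label{asym}
As $n\to\infty$, uniformly in $0\le l\le k$,
\begin{gather}
u_{k,l}(t)\approx\frac{\ee^{-nh_\tau(1/t)}}{k!\,l!},\label{uasym}\\
u_{k,l}(t)v_{k,l}(t)=\frac{W}{n\sigma}\big(1+\cO(1/n)\big),\qquad v_{k,l}(t)\approx\frac{l!}{k!}\,\ee^{nh_\tau(1/t)}.\label{vasym}
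\end{gather}
If $\alpha=\beta=\mu$, then also
\begin{gather}\label{u0asym}
u_{n,0}(t)=\frac{t^nX^{-\mu}}{\Gamma(\mu+n+1)}\big(1+\cO(1/n)\big).
\end{gather}
The estimates \eqref{uasym}, \eqref{u0asym} are uniform for $t\neq0$ in compact subsets of $\cD$. The estimates \eqref{vasym} are uniform on compact subsets of $\cD_+$.
\end{thm}

\begin{proof}
We drop the indices $k$, $l$, $\tau$.

\emph{Step 1: the function $u$.} Let $K\subset\cD$ be a compact star-shaped neighborhood of $0$. There is $\delta>0$ with $\Re\sigma\ge\delta$ on $K$ for all $\tau$. The function $\eta:=Du/(nu)-\sigma$ is meromorphic in $\cD$ and vanishes at $0$. By \eqref{ode},
\begin{gather}\label{riccati}
D\eta=-n(2\sigma+\eta)\eta+q-p(\sigma+\eta)-D\sigma.
\end{gather}
Along a ray in $K$, wherever $0<|\eta|\le\delta$, this gives $\dd|\eta|/\dd\log|t|\le-n\delta|\eta|+C$. For large $n$, therefore, $|\eta|$ can never reach the value $2C/(n\delta)$. Thus $\eta=\cO(1/n)$ on $K$, and $u$ has no zeros in $K\setminus\{0\}$. Schwarz's lemma improves the bound to $\eta=\cO(|t|/n)$. We integrate from $0$, where $u\sim t^n/\Gamma(\alpha+n+1)$, and use Lemma~\ref{rate}$(i)$ to get
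\begin{gather}\label{ubounded}
\log|u(t)|=nH(t)+nE-\log|\Gamma(\alpha+n+1)|+\cO(1).
\end{gather}
Now \eqref{uasym} follows from Lemma~\ref{rate}$(iii)$.

If $\alpha=\beta=\mu$ and $l=0$, then $\sigma=1$. Cauchy's estimate gives $D\eta=\cO(1/n)$, so \eqref{riccati} yields $n\eta+2\mu(X-1)=\cO(1/n)$. The left side equals $D\log(t^{-n}X^\mu u)$ and vanishes at $0$. Schwarz's lemma and integration give \eqref{u0asym}.

\emph{Step 2: a bound for $v$ at large $|t|$.} Let $c=\max\{|a|,|b|\}$. For all $j\ge0$ we have $1/|\Gamma(\beta+m+1+j)|\le Cn^C4^j/(m!\,j!)$. Hence, for $|X|<\frac14$,
\[
|\F(a+k,b+k;\beta+m+1;X)|\le\frac{Cn^C}{m!}\sum_{j=0}^\infty\frac{(k+c)_j^2}{j!^2}|4X|^j\le\frac{Cn^C}{m!}\big(1-2|X|^{1/2}\big)^{-2k-2c}.
\]
Also $|t^nX^k|=|t|^{-m}|1-t^{-2}|^{-k}$ and $1/m!\approx(l!/k!)\,\ee^{ng(0)}$. Given $\epsilon>0$, the continuity of $g$ shows that for every sufficiently large fixed $T$,
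\[
|v(t)|\le Cn^C\frac{l!}{k!}\,\ee^{n(h(1/t)+\epsilon)},\qquad |t|=T.
\]
Put $Y:=uv/W$. By \eqref{uasym}, $|Y|\le Cn^C\ee^{n\epsilon}$ on compact subsets of $\{|t|=T\}\cap\cD_+$.

\emph{Step 3: $Y$ is locally bounded.} Put $\Phi:=u^2/W$. By \eqref{wronskian}, $D(Y/\Phi)=-2/\Phi$, so that
\begin{gather}\label{Yint}
Y(t)=\frac{\Phi(t)}{\Phi(t_0)}Y(t_0)-2\int_{t_0}^t\frac{\Phi(t)}{\Phi(s)}\frac{\dd s}{s}.
\end{gather}
By \eqref{ubounded}, $|\Phi(t)/\Phi(s)|\le C\ee^{2n(H(t)-H(s))}$ on compact sets.

Let $t$ range over a compact subset of the open upper half-plane. Choose $\epsilon>0$ with $H(2t)-H(t)\ge\epsilon$ there for all $\tau$, and then choose $T\ge2\max|t|$ as in Step~2. Use \eqref{Yint} along the ray, with $t_0=Tt/|t|$. The first term is $\cO(n^C\ee^{-n\epsilon})$. The integral is $\cO(1)$, because $H(s)\ge H(t)$ on the path. Thus $Y=\cO(1)$.

Near a real point $t_*\in\cD_+$ we have $|\arg\sigma|<\pi/4$ for all $\tau$. So $H$ increases along the short arcs $t\ee^{(1\pm\ii)s}$, $0\le s\le s_0$. If we choose the sign of $t_*$, these arcs lead from a small neighborhood of $t_*$ into a compact subset of the open upper half-plane. Applying \eqref{Yint} along them gives $Y=\cO(1)$ near $t_*$ as well.

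\emph{Step 4: conclusion.} By \eqref{wronskian} and Step~1,
\[
DY=-2+(2Du/u+p)Y=-2+\big(2n\sigma+\cO(1)\big)Y.
\]
Cauchy's estimate gives $DY=\cO(1)$, and hence $Y=\cO(1/n)$. A second application gives $DY=\cO(1/n)$, and hence $Y=(n\sigma)^{-1}(1+\cO(1/n))$. Since $W\approx k!^{-2}$, both parts of \eqref{vasym} follow.
\end{proof}

The polynomial in $w$ which occurs in $\chi_{k,l}$ is a special case of the radial function $v_{k,l}$. For this reason one rate function governs all the variables.

\begin{cor}\label{poly}
Let $\varphi_{m,l}(w):=\frac1n\log\big|P_l^{(\alpha-\beta-1,\beta+m)}(2w^2-1)\big|$, where $n=m+2l$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] As $n\to\infty$, $\varphi_{m,l}\le g_\tau+o(1)$ uniformly on compact subsets of $\C$.
\item[$(ii)$] If $w\ne0,\pm1$, $n\to\infty$ and $\tau\to\tau_*\in(0,1)$, then $\max\{\varphi_{m,l}(w),\varphi_{m,l-1}(w)\}\to g_{\tau_*}(w)$.
\end{enumerate}
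\end{cor}

\begin{proof}
By Pfaff's transformation,
\begin{gather*}
P_l^{(\alpha-\beta-1,\beta+m)}\big(2w^2-1\big)=\frac{(-1)^l\Gamma(\beta+k+1)}{l!\,(1-w^2)^{\alpha+k}}\,
\F\Big(\alpha+k,\beta+1+k;\beta+m+1;\frac{w^2}{w^2-1}\Big).
\end{gather*}
The last factor is the one in $v_{k,l}(t)$ for $(a,b)=(\alpha,\beta+1)$ and $t=\pm1/w$, and $|t^nX^k|=|w|^m|1-w^2|^{-k}$. So \eqref{vasym} shows that $\varphi_{m,l}-g_\tau\to0$ uniformly on compact subsets of $\C\setminus[-1,1]$.

The functions $\varphi_{m,l}$ are subharmonic. By the maximum principle they are locally uniformly bounded above in $\C$. Apply the sub-mean value inequality on circles of a small fixed radius. The part of such a circle within distance $\delta$ of the real axis has length tending to zero with $\delta$, uniformly in the center. With the continuity of $g$, this proves $(i)$.

For $(ii)$ it remains to prove the lower bound when $z=2w^2-1\in(-1,1)$. Let $y$ denote the Jacobi polynomial. Near $z$ its differential equation has the form $y''=\cO(n)y'+\cO(n^2)y$. By Gronwall's inequality, $|y|+|y'|/n$ changes by at most a factor $\ee^{Cn\delta}$ between $z$ and $z+\ii\delta$. Letting $n\to\infty$ and then $\delta\to0$, we obtain
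\[
\liminf\tfrac1n\log\big(|y(z)|+|y'(z)|\big)\ge g_{\tau_*}(w).
\]
By \cite[(18.9.17)]{DLMF}, $(n+\alpha-1)(1-z^2)y'(z)$ is a combination of the Jacobi polynomials of degrees $l$ and $l-1$ with the same parameters, with coefficients $\cO(n^2)$. This gives $(ii)$.
\end{proof}

\subsection{The Jacobi function addition theorem}

Koornwinder \cite{K73,K75} found the addition theorem for Jacobi polynomials. Flensted-Jensen and Koornwinder \cite{FJK} extended it to functions of the first kind. The series for functions of the second kind goes back to Durand \cite{D78} and is proved in \cite{CCDMO}; see \cite[Section~1]{CD} for the history. The form of the identity \eqref{add} below is due to these authors. What we add is its exact range of validity.

For $t\in\cD\setminus\{0\}$, $t'\in\cD_+$ and $w,x\in\C$, define
\begin{gather}
Z:=\frac{1-2tt'wx+t^2t'^2w^2}{(1-t^2)(1-t'^2)},\qquad \Pi_{k,l}:=\frac{(\alpha+n)\Gamma(\alpha+k)}{(\beta+1)_k},\label{Zdef}\\
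\Lambda^\pm_\tau:=h_\tau(w)+\tau h_0(x)-h_\tau(1/t)\pm h_\tau(1/t'),\nonumber
\end{gather}
where $\Pi_{0,0}=\Gamma(\alpha+1)$. The condition $\Im t'\ge0$ is only a normalization, since $t$ and $t'$ may change sign together.

\begin{thm}\label{main}
Let $f$ be any solution of \eqref{jacobi}, with constants $c_\pm$ as in Lemma~{\rm\ref{decomp}}. Put $I_+=[0,1]$. Put $I_-=\{1\}$ if $a-\beta$ or $b-\beta$ lies in $-\N_0$, and $I_-=[0,1]$ otherwise. Define
\[
\Lambda:=\max\big\{\Lambda^\varepsilon_\tau\colon \varepsilon\in\{+,-\},\ c_\varepsilon\ne0,\ \tau\in I_\varepsilon\big\},\qquad \max\varnothing=-\infty.
\]
\begin{enumerate}\itemsep=0pt
\item[$(i)$] On the set $\{\Lambda<0\}$ we have
\begin{gather}\label{add}
f(Z)=\sum_{k=0}^\infty\sum_{l=0}^k\Pi_{k,l}\,u_{k,l}(t)\,f_{k,l}(t')\,\chi_{k,l}(w,x),
\end{gather}
with absolute and locally uniform convergence. Here $f(Z)$ is the analytic continuation of $f(X(t'))$ as the first variable moves along the segment from $0$ to $t$, and this continuation exists.
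\item[$(ii)$] If $\Lambda>0$, $w\ne0,\pm1$ and $x\ne\pm1$, then the terms of \eqref{add} are unbounded.
\item[$(iii)$] The set $\{\Lambda<0\}$ is exactly the interior of the set of points $(t,t',w,x)$ at which the terms are bounded.
\end{enumerate}
\end{thm}

\begin{proof}
The proof is given in Appendix~\ref{proofmain}.
\end{proof}

\begin{rem}
The maximum over $\tau$ cannot be replaced by the two endpoint conditions. Take $c_+\ne0$, $0<t<t'<1$, $0<w<1$ and $h_0(x)=-\log w$. Then $\Lambda_0^\pm<0$ and $\Lambda_1^\pm<0$. However $h_w(w)=0$, so $\Lambda^+_w\to-w\log w>0$ as $t\to t'$.
\end{rem}

On the boundary $\Lambda=0$ we do not decide convergence of the double series in general. We do decide it for the single series (Theorem~\ref{single}) and for all the geometric expansions (Theorem~\ref{green}).

\subsection{Ferrers and associated Legendre function addition theorems}

Addition theorems for Gegenbauer functions, with convergence in ellipses, were given by Durand, Fishbane and Simmons \cite{DFS}. The associated Legendre and Ferrers forms are in \cite[Sections~2.3.2 and~2.4.3]{CDD}. They correspond to
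\[
\alpha=\beta=\mu\in\C\setminus-\N,\qquad \{a,b\}=\{\mu-\nu,\mu+\nu+1\},\qquad \nu\in\C,\qquad w=1.
\]
Since $P_l^{(-1,\mu+m)}(1)=0$ for $l\ge1$, the identity \eqref{add} becomes
\begin{gather}\label{add1}
f(Z)=\Gamma(\mu+1)\sum_{n=0}^\infty u_{n,0}(t)f_{n,0}(t')\,\tC_n^\mu(x).
\end{gather}
Write $x=\frac12(\zeta+\zeta^{-1})$ with $|\zeta|\ge1$, and define
\begin{gather*}
\omega_+:=\frac t{t'},\qquad \omega_-:=tt',\qquad \omega:=|\zeta|\max_{c_\varepsilon\ne0}|\omega_\varepsilon|,\qquad
\kappa:=\begin{cases}\mu,&x\ne\pm1,\\ 2\mu,&x=\pm1.\end{cases}
\end{gather*}
We call $x$ \emph{singular} if $x=\frac12(\omega_\varepsilon+\omega_\varepsilon^{-1})$ for a sign $\varepsilon$ with $c_\varepsilon\ne0$. This equation means $Z=1$ for the plus sign and $Z=0$ for the minus sign.

\begin{thm}\label{single}
Let $t\in\cD\setminus\{0\}$, $t'\in\cD_+$, $x\in\C$, and suppose that the series \eqref{add1} does not terminate. Then it converges if and only if one of the following holds:
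\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\omega<1$;
\item[$(ii)$] $\omega=1$, $x$ is not singular, and $\Re\kappa<1$;
\item[$(iii)$] $\omega=1$, $x$ is singular, and $\Re\kappa<0$.
\end{enumerate}
The sum is then $f(Z)$, continued along the segment from $0$ to $t$. When $\omega=1$, this means the limit at the endpoint.
\end{thm}

\begin{proof}
Let $T_n$ be the $n$th term, and put $X'=X(t')$. From \eqref{cpm}, \eqref{vasym} and \eqref{u0asym},
\begin{gather*}
T_n=\frac{\Gamma(\mu+1)\tC_n^\mu(x)}{nX^{\mu}}\left[\frac{c_+\omega_+^n}{(1-X')^{\mu}}\big(1+\cO(1/n)\big)+\frac{c_-\omega_-^n}{X'^{\mu}}\big(1+\cO(1/n)\big)\right].
\end{gather*}
For $x\ne\pm1$, Darboux's method \cite[Chapter~8]{Olver} applied to \eqref{genfun} gives
\[
\tC_n^\mu(x)=\frac{n^\mu}{\Gamma(\mu+1)}\Big[\big(1-\zeta^{-2}\big)^{-\mu}\zeta^n+\big(1-\zeta^2\big)^{-\mu}\zeta^{-n}+\cO\big(|\zeta|^n/n\big)\Big],
\]
where the second term is omitted if $|\zeta|>1$. For $x=\pm1$, the series terminates if $2\mu\in-\N$. Otherwise
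\[
\tC_n^\mu(\pm1)=\frac{2(\pm1)^nn^{2\mu}}{\Gamma(2\mu+1)}\big(1+\cO(1/n)\big).
\]
In all cases, therefore,
\begin{gather}\label{Tn}
T_n=n^{\kappa-1}\omega^n\Big(\sum_jA_jz_j^n+\cO(1/n)\Big).
\end{gather}
Here the $z_j$ are the distinct numbers of modulus one among $\omega_\varepsilon\zeta^{\pm1}/\omega$ with $c_\varepsilon\ne0$.

Since $\omega_+\ne\omega_-$, an amplitude $A_j$ can vanish only through a coincidence $\omega_+\zeta^{\pm1}=\omega_-\zeta^{\mp1}$. All amplitudes can vanish only if both coincidences occur. This forces $\zeta^2=t'^2=-1$. In that case $x=0$ is not singular, the odd terms vanish, $|\omega_+|=|\omega_-|$, and $u_{n,0}(t')=v_{n,0}(t')$. We may then replace $(c_+,c_-)$ by $(c_++c_-,0)$ without changing the tail of the series. So we may assume that some $A_j\ne0$. Then $\sum_jA_jz_j^n$ has positive mean square and does not tend to zero.

It follows that the series converges if $\omega<1$. It diverges if $\omega>1$, or if $\omega=1$ and $\Re\kappa\ge1$. Now let $\omega=1$ and $\Re\kappa<1$. The error term in \eqref{Tn} is summable, and $\sum n^{\kappa-1}z_j^n$ converges when $z_j\ne1$. Some $z_j$ equals $1$ exactly when $x$ is singular. Its amplitude is then nonzero, since a coincidence there would give $t^2=\omega_+\omega_-=1$. Finally, $\sum n^{\kappa-1}$ converges if and only if $\Re\kappa<0$. This proves the criterion.

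To identify the sum, replace $t$ by $st$. For small $s$, \eqref{add1} holds by Theorem~\ref{main}. By \eqref{u0asym} the convergence is locally uniform in a complex neighborhood of $0\le s<1$, so \eqref{add1} holds for all these $s$. Again by \eqref{u0asym}, the $n$th term is
\[
X(st)^{-\mu}X(t)^{\mu}s^nT_n+\cO(|T_n|/n),\qquad 0\le s\le1.
\]
In each convergent case $\sum|T_n|/n<\infty$. By Abel's theorem the series converges uniformly on $[0,1]$, and we may let $s\to1$.
\end{proof}

For $t=\tanh\frac12r$, $t'=\tanh\frac12r'$, this is the exact range of the associated Legendre addition theorems. The Ferrers case reads as follows.

\begin{cor}\label{ferrers}
Let $\nu\in\C$ and $\mu\in\C\setminus-\N$. Let $(1-z^2)^{\mu/2}F(z)$ be any solution on $(-1,1)$ of the associated Legendre equation of degree $\nu$ and order $\mu$. Let $\theta,\theta'\in(0,\pi)$, $\gamma\in\C$, and $\cos\Theta=\cos\theta\cos\theta'+\sin\theta\sin\theta'\cos\gamma$. Unless it terminates, the expansion
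\[
F(\cos\Theta)=\frac{2^\mu\Gamma(\mu+1)}{\sin^\mu\theta}\sum_{n=0}^\infty\sP_\nu^{-\mu-n}(\cos\theta)\,\sin^n\theta'\,F^{(n)}(\cos\theta')\,\tC_n^\mu(\cos\gamma)
\]
holds precisely under the conditions of Theorem~{\rm\ref{single}}, with $f(X)=F(2X-1)$, $x=\cos\gamma$ and
\[
\omega_+=\tan\tfrac12\theta\cot\tfrac12\theta',\qquad\omega_-=-\tan\tfrac12\theta\tan\tfrac12\theta'.
\]
\end{cor}

\begin{proof}
Put $t=\ii\tan\frac12\theta$ and $t'=\ii\tan\frac12\theta'$. Then $2Z-1=\cos\Theta$ and $f_{n,0}(t')=(-\ii\sin\theta')^nF^{(n)}(\cos\theta')$. Euler's transformation and \cite[(14.3.1)]{DLMF} give $u_{n,0}(t)=\ii^n(2/\sin\theta)^\mu\,\sP_\nu^{-\mu-n}(\cos\theta)$.
\end{proof}

\begin{rem}
The six Ferrers addition theorems of \cite{CDD} are six choices of $F$. For $F(z)=(1-z^2)^{-\mu/2}\sP_\nu^{-\mu}(-z)$, which gives the fundamental solution on $\Si^d_R$, we have $c_-=0$, and \eqref{tantan} is not needed. If $c_-\ne0$, a nonterminating series diverges whenever the product in \eqref{tantan} exceeds $1$. In that range one uses instead the expansion with $(\theta,\theta')$ replaced by $(\pi-\theta',\pi-\theta)$. This substitution preserves $\Theta$ and $\omega_+$ and inverts $\omega_-$.
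\end{rem}

\section{Fundamental solutions on rank-one symmetric spaces}\label{geometry}

The facts in this section are known; see \cite{CCDMO,Helgason,K73}.

\subsection{Geodesic polar coordinates}

Let $M$ be a rank-one symmetric space of dimension $d\ge2$, and put $\alpha=\frac d2-1$. Put $\beta=\alpha$ for $\Si_R^d$ and $\Hi_R^d$, and $\beta=-\frac12$ for real projective spaces. Put $\beta=0,1,3$ for the projective and hyperbolic spaces over the complex numbers, quaternions and octonions respectively. The scale $R$ is fixed so that a geodesic sphere of radius $Rr$ has area proportional to
\[
\sin^{2\alpha+1}\tfrac12r\,\cos^{2\beta+1}\tfrac12r\quad(0<r<\pi)\qquad\text{or}\qquad\sinh^{2\alpha+1}\tfrac12r\,\cosh^{2\beta+1}\tfrac12r\quad(0<r<\infty),
\]
according as $M$ is compact or not. Correspondingly, put $t=\ii\tan\frac12r$ or $t=\tanh\frac12r$.

Let $\bx$, $\bx'$ have polar coordinates $(r,\xi)$, $(r',\xi')$, where $\xi,\xi'\in\Si^{d-1}$ are unit tangent vectors at the origin. Write $\xi\cdot\xi'=\cos\gamma$ with $\gamma\in[0,\pi]$. For $\Si_R^d$ and $\Hi_R^d$ put $w=1$. For the other spaces let $w\in[0,1]$ be the length of the projection of $\xi$ on the real, complex, quaternionic or octonionic line through $\xi'$. Choose $x\in[-1,1]$ with $wx=\cos\gamma$.

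Let $R\rho$ be the distance from $\bx$ to $\bx'$. The law of cosines states that $Z$ in \eqref{Zdef} equals $\cos^2\frac12\rho$ in the compact case and $\cosh^2\frac12\rho$ in the noncompact case. As a function of $\xi$, the polynomial $\chi_{k,l}(w,x)$ is a spherical harmonic of degree $n$.

\subsection{The Helmholtz equation}

Let $\lambda\in\C$. For functions of $Z$, the equation $(-\Delta+\lambda)f=0$ is \eqref{jacobi}, with $ab=\lambda R^2$ in the compact case and $ab=-\lambda R^2$ in the noncompact case. A fundamental solution is, respectively,
\begin{gather}
\cG(\bx,\bx')=\frac{\Gamma(a)\Gamma(b)}{(4\pi)^{d/2}R^{d-2}}\,\F(a,b;\beta+1;Z),\qquad a,b\notin-\N_0,\label{Gc}\\
\cG(\bx,\bx')=\frac{\Gamma(a)\Gamma(a-\beta)}{(4\pi)^{d/2}R^{d-2}}\,Z^{-a}\F(a,a-\beta;a-b+1;1/Z),\qquad\Re a\ge\Re b.\label{Gn}
\end{gather}
These functions are smooth off the diagonal and have the Euclidean singularity on it. For $d\ge3$ this singularity is
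\begin{gather}\label{sing}
\cG\sim\frac{\Gamma(\frac d2-1)}{4\pi^{d/2}(R\rho)^{d-2}},\qquad\rho\to0.
\end{gather}
The condition in \eqref{Gc} says that $-\lambda$ is not an eigenvalue of $-\Delta$, which is necessary for a fundamental solution to exist. On $\Hi_R^d$, with $\mu=\frac d2-1$ and $a=\nu+\mu+1$, formula \eqref{Gn} is the function of \cite[Section~4.3]{CDD},
\begin{gather}\label{GQ}
\cG=\frac{\ee^{-\ii\pi\mu}Q_\nu^\mu(\cosh\rho)}{(2\pi)^{d/2}R^{d-2}\sinh^\mu\rho}.
\end{gather}

\begin{rem}
On $\Si_R^d$ with $\lambda<0$, formula \eqref{Gc} is the candidate function which is conjectured in \cite[Section~4.4.2]{CDD} to be a fundamental solution. That statement is known \cite{DGR,D23,Szm}, and we make no claim to it.
\end{rem}

\section{Gegenbauer expansions and their exact range}\label{expansions}

For $r\le r'$ define
\[
S_n:=\frac1{(4\pi)^{d/2}R^{d-2}}\sum_{\substack{k+l=n\\ k\ge l\ge0}}\Pi_{k,l}\,\Gamma(a+k)\,u_{k,l}(t)\,V_{k,l}(t')\,\chi_{k,l}(w,x),
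\]
where $V_{k,l}=(-1)^n\Gamma(b+k)v_{k,l}$ in the compact case and $V_{k,l}=\Gamma(a-\beta+l)\widehat v_{k,l}$ in the noncompact case. On $\Si_R^d$ and $\Hi_R^d$ only $l=0$ contributes, and $S_n$ is a multiple of $\tC_n^{d/2-1}(\cos\gamma)$, as in \cite[Theorem~5.1]{CDD}.

\begin{thm}\label{green}
Let $M$ be a rank-one symmetric space of dimension $d\ge2$, and let $\cG$ be given by \eqref{Gc} or \eqref{Gn}. Let $\bx\ne\bx'$ and $0<r\le r'$, with $r'<\pi$ if $M$ is compact. Then
\[
\cG(\bx,\bx')=\sum_{n=0}^\infty S_n
\]
holds if and only if $r<r'$, or $d=2$, or $d=3$ and $\gamma\ne\pi$. For $r<r'$ the convergence is absolute and uniform in $\xi$, $\xi'$. In all the excluded cases $S_n$ does not tend to zero.
\end{thm}

\begin{proof}
\emph{Distinct radii.} Write $\cG=f(Z)$. By \eqref{ex2} and \eqref{ex3}, $S_n$ is the sum of the terms of \eqref{add} with $k+l=n$. The points $t$, $t'$ lie on one ray, and $|t|<|t'|$. So Lemma~\ref{rate}$(i)$, $(ii)$ give $\Lambda_\tau^+<0$ for all $\tau$. In the compact case $c_-=0$. In the noncompact case $h_\tau(1/t')>0$, so $\Lambda_\tau^-<\Lambda_\tau^+$. Thus $\Lambda<0$ and Theorem~\ref{main} applies. As $\bx$ moves out from the origin, $Z$ stays in $[0,1)$ or in $(1,\infty)$. Hence the sum is $\cG$.

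\emph{Equal radii: convergence.} Here $\gamma\neq0$. For $d\le3$, the space is $\Si_R^d$, $\Hi_R^d$ or a real projective space. In the first two cases apply Theorem~\ref{single}. We have $c_+\ne0$ and $\omega_+=1$, and either $c_-=0$ or $|\omega_-|<1$. So $\omega=1$ and $x$ is not singular. Also $\kappa=0$ if $d=2$, and $\kappa=\frac12$ if $d=3$ and $\gamma\ne\pi$. Hence the series converges to $\cG$.

For a real projective space, lift $\cG$ to the covering sphere and apply Corollary~\ref{ferrers} with $\theta=\frac12r$ and $\theta'=\frac12r'$. Again $|\omega_-|<1$, so the same argument applies. The $n$th term of that series equals $S_n$. Indeed, for $r<r'$ both are the spherical harmonic component of $\cG$ of degree $n$, and both are continuous in $r$.

\emph{Equal radii: divergence.} Let $d\ge3$. Fix $\bx'$, and regard $\cG$ and $S_n$ as functions of the direction $\eta\in\Si^{d-1}$ of the first point. By \eqref{sing}, $|\cG|\le C|\eta-\xi'|^{2-d}$ uniformly as $r\uparrow r'$. By dominated convergence, $S_n$ is still the component of degree $n$ of $\cG$ when $r=r'$.

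For $r=r'$, \eqref{sing} also gives $\Re\,\cG\ge c|\eta-\xi'|^{2-d}-C$ with $c>0$. In the unit ball, the function $y\mapsto|y-\xi'|^{2-d}$ is the Poisson integral of its boundary values. Taking Poisson integrals, we obtain
\[
\Re\sum_{n=0}^\infty s^nS_n(\eta)\ge c|s\eta-\xi'|^{2-d}-C,\qquad0<s<1.
\]
Average this over $\Sigma=\{\eta\in\Si^{d-1}\colon\eta\cdot\xi=\cos\gamma\}$, which contains $\xi'$. By the Funk--Hecke formula the left side becomes
\begin{gather}\label{avg}
\Re\sum_{n=0}^\infty s^nS_n(\xi)\frac{C_n^\alpha(\cos\gamma)}{C_n^\alpha(1)}.
\end{gather}
Suppose that $S_n(\xi)\to0$, and let $s\to1$.

If $\gamma=\pi$, then $\Sigma=\{\xi'\}$, so \eqref{avg} is at least $c(1-s)^{2-d}-C$. But it is also $o(1/(1-s))$, a contradiction.

If $0<\gamma<\pi$, then $\Sigma$ is a $(d-2)$-sphere through $\xi'$, so \eqref{avg} is at least $c'\log\frac1{1-s}-C$ with $c'>0$. For $d\ge4$ the Gegenbauer quotient is $\cO(n^{-\alpha})=\cO(1/n)$. Hence \eqref{avg} is $o(\log\frac1{1-s})$, again a contradiction.
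\end{proof}

\subsection{Azimuthal Fourier series in all dimensions}

In \cite[Section~5.1]{CDD} the azimuthal Fourier coefficients are obtained in closed form only for $d=2$. For the Laplace operator on $\Hi_R^d$ see \cite{CK}, and for the Helmholtz operator in three-dimensional Euclidean space see \cite{CC}.

Let $\phi$ be the polar angle in the plane of the last two ambient coordinates of $\Si_R^d$ or $\Hi_R^d$, and put $\psi=\phi-\phi'$. Then
\[
\cos\rho=A+B\cos\psi\quad\text{on }\Si_R^d,\qquad\cosh\rho=A-B\cos\psi\quad\text{on }\Hi_R^d,
\]
where $A$ and $B\ge0$ do not depend on $\phi$, $\phi'$. We always have $|A|+B\le1$ on $\Si_R^d$ and $A-B\ge1$ on $\Hi_R^d$. Equality holds only when the circle traced by $\bx$ passes through $\bx'$ or, on the hypersphere, through $-\bx'$. We normalize Appell's function \cite[(16.13.4)]{DLMF} by
\begin{align*}
\mathcal F(a_1,a_2;c_1,c_2;y,z)&:=\sum_{i,j=0}^\infty\frac{\Gamma(a_1+i+j)\Gamma(a_2+i+j)}{i!\,j!\,\Gamma(c_1+i)\Gamma(c_2+j)}y^iz^j\\
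&\phantom{:}=\frac{\Gamma(a_1)\Gamma(a_2)}{\Gamma(c_1)\Gamma(c_2)}F_4(a_1,a_2;c_1,c_2;y,z).
\end{align*}

\begin{thm}\label{azimuthal}
Let $d\ge2$, and write $\cG=\sum_{m=0}^\infty(2-\delta_{m,0})\,\cG_m\cos m\psi$. On $\Si_R^d$, for $|A|+B<1$,
\[
\cG_m=\frac{B^m}{8\pi^{d/2}R^{d-2}}\sum_{e=0}^1A^e\,\mathcal F\Big(\frac{a+m+e}2,\frac{b+m+e}2;e+\frac12,m+1;A^2,B^2\Big).
\]
On $\Hi_R^d$, for $A-B>1$,
\[
\cG_m=\frac{B^mA^{-a-m}}{4\pi^{d/2}R^{d-2}}\,\mathcal F\Big(\frac{a+m}2,\frac{a+m+1}2;\frac{a-b}2+1,m+1;\frac1{A^2},\frac{B^2}{A^2}\Big).
\]
\end{thm}

\begin{proof}
On $\Si_R^d$ we have $a+b=d-1$ and $\beta+1=\frac12(a+b+1)$. Expand \eqref{Gc} in powers of $z=\cos\rho=2Z-1$. The derivatives at $Z=\frac12$ are given by Gauss's second summation theorem \cite[(15.4.28)]{DLMF}. With the duplication formula we obtain
\[
\cG=\frac1{8\pi^{(d+1)/2}R^{d-2}}\sum_{N=0}^\infty\Gamma\Big(\frac{a+N}2\Big)\Gamma\Big(\frac{b+N}2\Big)\frac{(2z)^N}{N!},\qquad|z|<1.
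\]
Insert $2z=2A+B\ee^{\ii\psi}+B\ee^{-\ii\psi}$. The resulting multiple series converges absolutely, since $|A|+B<1$. The terms containing $\ee^{\ii m\psi}$ have $N=2i+e+2j+m$ with $e\in\{0,1\}$. The corresponding coefficient in $(2z)^N/N!$ is
\[
\frac{(2A)^{2i+e}B^{2j+m}}{(2i+e)!\,j!\,(j+m)!}=\frac{\sqrt\pi\,A^{2i+e}B^{2j+m}}{i!\,\Gamma(i+e+\frac12)\,j!\,(j+m)!}.
\]
This proves the first formula.

On $\Hi_R^d$, formula \eqref{GQ} and \cite[(14.3.7)]{DLMF} give, for $z=\cosh\rho>1$,
\[
\cG=\frac1{4\pi^{d/2}R^{d-2}}\sum_{i=0}^\infty\frac{\Gamma(\frac a2+i)\Gamma(\frac{a+1}2+i)}{i!\,\Gamma(\frac{a-b}2+1+i)}\,z^{-a-2i}.
\]
By the binomial theorem, the coefficient of $\ee^{\ii m\psi}$ in $(A-B\cos\psi)^{-s}$ is
\[
A^{-s}\sum_{j=0}^\infty\frac{(s)_{2j+m}}{j!\,(j+m)!}\Big(\frac B{2A}\Big)^{2j+m}.
\]
Take $s=a+2i$ and use $2^{-N}(s)_N\Gamma(\frac s2)\Gamma(\frac{s+1}2)=\Gamma(\frac{s+N}2)\Gamma(\frac{s+N+1}2)$. The absolute values of the binomial terms sum to at most $C(A-B)^{-2i}$, which justifies the rearrangement. This proves the second formula.
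\end{proof}

If the circle passes through $-\bx'$ but not through $\bx'$, then $\cG_m$ is obtained from the first formula by continuity.

\appendix

\section{Proof of the Jacobi function addition theorem}\label{proofmain}

We prove Theorem~\ref{main} in three stages: the identity as a formal power series, convergence, and divergence. Let $T_{k,l}$ denote the general term of \eqref{add}.

We use the following theorem of Koornwinder \cite{K75}. \emph{If $\alpha>\beta>-\frac12$, $a=-N$ with $N\in\N_0$, and $f$ is the polynomial in \eqref{ex1}, then \eqref{add} holds as a finite sum, identically in $t$, $t'$, $w$, $x$.} The usual form, displayed for instance in \cite[Section~1]{CCDMO}, is converted to this one by $t=\ii\tan\theta_1$, $t'=\ii\tan\theta_2$ and
\[
P_{N-k}^{(\alpha+n,\beta+m)}(2X-1)=\frac{\Gamma(\alpha+N+l+1)}{(N-k)!}\,\F(a+k,b+k;\alpha+n+1;1-X).
\]

\begin{lem}\label{formal}
For every solution $f$ of \eqref{jacobi}, the two sides of \eqref{add} agree as formal power series in $t$.
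\end{lem}

\begin{proof}
Fix $j\in\N_0$ and put $X'=X(t')$. Since $u_{k,l}(t)=\cO(t^n)$, only finitely many terms contribute to the coefficient of $t^j$. On each side this coefficient is a finite combination of derivatives of $f$ at $X'$. By \eqref{jacobi}, the difference of the two coefficients can be written as
\[
\frac{P\,f(X')+Q\,f'(X')}{t'^J(1-t'^2)^J(\alpha+1)_J(\beta+1)_J}.
\]
Here $J\in\N$, and $P$, $Q$ are polynomials in $t',w,x,a,\alpha,\beta$. All three depend only on $j$.

Let $\alpha>\beta>-\frac12$, $a=-N$ and $f(X)=P_N^{(\alpha,\beta)}(2X-1)$. The difference then vanishes by Koornwinder's theorem. This $f$ has $N$ simple zeros in $(0,1)$, so $Q$ has at least $N$ zeros as a polynomial in $t'$. For all large $N$ it follows that $Q=0$, and then that $P=0$. Thus $P$ and $Q$ vanish for infinitely many $a$, an open set of real $(\alpha,\beta)$, and all $t'$, $w$, $x$. Hence they vanish identically.
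\end{proof}

For large $n$, Lemma~\ref{decomp} gives a splitting $\Pi_{k,l}u_{k,l}(t)f_{k,l}(t')=c_+R^+_{k,l}+c_-R^-_{k,l}$. We have $\Pi_{k,l}\approx1$ and $\Gamma(a+k)\Gamma(b+k)\approx k!^2$. If $I_-=[0,1]$, then also $(a-\beta)_l(b-\beta)_l\approx l!^2$. So all factorials cancel in Theorem~\ref{asym}, and locally uniformly
\begin{gather}\label{Rpm}
R^\pm_{k,l}\approx\exp\big(n\big[-h_\tau(1/t)\pm h_\tau(1/t')\big]\big).
\end{gather}
If $I_-=\{1\}$, the estimate for $R^+_{k,l}$ is unchanged. In that case there is $l_0\ge0$ such that $R^-_{k,l}$ satisfies \eqref{Rpm} for $l\le l_0$ and vanishes for $l>l_0$.

\begin{proof}[Proof of Theorem~{\rm\ref{main}}$(i)$]
The function \eqref{genfun} is analytic for $|z|<\ee^{-h_0(x)}$. So for each $\epsilon>0$, $|\tC_m^\beta(x)|\le C\ee^{m(h_0(x)+\epsilon)}$ locally uniformly in $x$. With Corollary~\ref{poly}$(i)$ and \eqref{Rpm}, this gives
\[
|R^\pm_{k,l}\,\chi_{k,l}|\le\exp\big(n\big[\Lambda^\pm_\tau+o(1)\big]\big)
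\]
locally uniformly. The functions $\Lambda_\tau^\pm$ are jointly upper semicontinuous in $\tau$ and the four variables. Hence $\{\Lambda<0\}$ is open, and on each of its compact subsets $\Lambda\le-3\epsilon$ for some $\epsilon>0$.

If $c_-\ne0$ and $I_-=\{1\}$, then $\tau\to1$ along the nonzero terms $R^-_{k,l}$. Semicontinuity gives $\Lambda^-_\tau\le-2\epsilon$ for these terms when $n$ is large. In every case, therefore, $|T_{k,l}|\le C\ee^{-n\epsilon}$ on the compact set. This proves absolute and locally uniform convergence.

Fix $t'$, $w$, $x$. As $t\to0$, $h_\tau(1/t)\to\infty$ uniformly in $\tau$. With Lemma~\ref{rate}$(i)$, this shows that $\{t\colon\Lambda<0\}\cup\{0\}$ is open and star-shaped about $0$. The series converges locally uniformly on this set; near $0$ this follows from the maximum principle. By Lemma~\ref{formal}, its sum has the same Taylor series at $t=0$ as $f(Z)$. So the sum is the asserted analytic continuation.
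\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}$(ii)$]
Since $x\ne\pm1$ and $\beta\notin-\N$, the series \eqref{genfun} has radius of convergence exactly $\ee^{-h_0(x)}$. So there is an infinite set $\mathcal M\subset\N$ along which $\frac1m\log|\tC_m^\beta(x)|\to h_0(x)$. Since $w\ne0$, the functions $\Lambda_\tau^\pm$ are continuous in $\tau$.

Suppose first that for some sign $\varepsilon$ we have $c_\varepsilon\ne0$, $I_\varepsilon=[0,1]$ and $\max_\tau\Lambda^\varepsilon_\tau>0$. The function $\tau\mapsto h_\tau(1/t')$ is real analytic on $(0,1)$ and positive near $0$, so its zeros in $(0,1)$ are isolated. Choose $\tau_*\in(0,1)$ with
\[
\Lambda^\varepsilon_{\tau_*}>0,\qquad h_{\tau_*}(1/t')\ne0.
\]
By Corollary~\ref{poly}$(ii)$, for $m\in\mathcal M$ we can choose $l=l(m)$ such that $\tau\to\tau_*$ and $\varphi_{m,l}(w)\to g_{\tau_*}(w)$. Along this sequence, either one of $c_\pm R^\pm_{k,l}$ is eventually zero, or by \eqref{Rpm} the two have different exponential orders. They therefore cannot cancel, and
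\[
\liminf\tfrac1n\log|T_{k,l}|\ge\Lambda^\varepsilon_{\tau_*}>0.
\]

In the remaining case, $c_-\ne0$, $I_-=\{1\}$ and $\Lambda_1^->0$, while $c_+=0$ or $\Lambda_1^+\le0$. Take $l=0$ and $k\in\mathcal M$. The Jacobi polynomial factor is then $1$, and \eqref{Rpm} gives $\frac1k\log|T_{k,0}|\to\Lambda_1^->0$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}$(iii)$]
By $(i)$, the terms are bounded at each point of the open set $\{\Lambda<0\}$. Consider a point with $\Lambda\ge0$, and let the maximum be attained by $\Lambda^\varepsilon_\tau$. Then $w\ne0$ or $\tau=0$, so $\Lambda^\varepsilon_\tau$ is continuous near this point. By Lemma~\ref{rate}$(i)$, an arbitrarily small outward move of $t$ makes it positive. A further small change gives $w\ne0,\pm1$ and $x\ne\pm1$. By $(ii)$, the original point is a limit of points at which the terms are unbounded.
\end{proof}

\end{document}
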